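# A short proof of the local limit theorem and of the equivalence of dynamic and static points of view for ballistic random walks in i.i.d. environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Cohen and Rosenthal proved two theorems for random walks in uniformly elliptic i.i.d. environments on $\mathbb Z^d$, $d\ge4$, under Sznitman's ballisticity condition. The environment viewed from the particle has an invariant density with moments of all orders, and this density is the prefactor in a quenched local limit theorem. We give a short proof of both, valid for all $d\geq2$. A quenched central limit theorem with a crude polynomial rate is iterated over dyadic scales, and an entropy inequality then gives the result at single sites. No annealed local estimate is needed.

## 1. Introduction

### 1.1. Background

Fix $d\ge2$ and put $\mathcal E_d=\{\pm e_1,\dots,\pm e_d\}$. An *environment* $\omega$ attaches to each $x\in\mathbb Z^d$ a probability vector $(\omega(x,e))_{e\in\mathcal E_d}$. The space $\Omega$ of environments carries a law $P$ under which these vectors are i.i.d. and *uniformly elliptic*: for some $\eta>0$, all their entries are almost surely at least $\eta$.

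The *quenched* law $P^x_\omega$ is that of the Markov chain $(X_n)$ which starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. We write $\mathbf P^x=P\otimes P_\omega^x$, and $\mathbb P^x=\int P^x_\omega\,dP$ for the *annealed* law. The corresponding expectations are $E$, $E^x_\omega$, $\mathbf E^x$ and $\mathbb E^x$. The superscript is dropped when $x=0$.

### 1.2. Conditions for ballisticity

For $0<\gamma<1$, Sznitman's condition $(T_\gamma)$ [17] concerns slabs of width of order $L$ around the origin. It requires that, for an open set of directions, the annealed probability of leaving such a slab on its back side is at most of order $e^{-cL^\gamma}$. Condition $(T')$ requires this for every $\gamma<1$. By [5], all these conditions are equivalent to each other and to a polynomial condition on a finite box. As in [4], $(\mathscr P)$ stands for any one of them.

Under $(\mathscr P)$, the ratio $X_n/n$ converges almost surely to a deterministic $v\ne0$. We use the condition only through its classical consequences listed in Theorem 2.1.

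### 1.3. The environment viewed from the particle

Let $\sigma_x\omega=\omega(x+\cdot,\cdot)$. The process $(\sigma_{X_n}\omega)$ is a Markov chain on $\Omega$ with transition operator
$$\mathfrak RF(\omega)=\sum_{e\in\mathcal E_d}\omega(0,e)F(\sigma_e\omega).$$
A probability measure $Q$ on $\Omega$ is *invariant* if it is stationary for this chain. The dynamic and static points of view are called equivalent when some invariant $Q$ is equivalent to $P$.

### 1.4. Main goal

Our aim is to derive the two main theorems of Berger, Cohen and Rosenthal [4] directly from the regeneration structure of the walk, without using any estimate of [4] or of its predecessor [3].

### 1.5. Known results in the strongly ballistic case

Bolthausen and Sznitman [9] obtained an equivalent invariant measure for certain walks with $d\ge4$ and weak disorder. Quenched invariance principles under moment assumptions on regeneration times are due to Berger and Zeitouni [6] and to Rassoul-Agha and Seppäläinen [15]. For $d\ge4$, Berger [3] compared quenched and annealed exit distributions on boxes of any small polynomial size.

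The proof in [4] builds on [3]. It adds the exit time to Berger's comparison, converts the result to a fixed time, and descends to boxes of constant size. Several couplings then produce the invariant measure, its moments and the local limit theorem. All these stages rely on Fourier estimates for discrete derivatives of the annealed law. Peretz [14] extended the first stage to $d=2,3$ and invoked [4] for the others. The same scheme was adapted to walks on oriented percolation clusters in [7, 8]. We know of no other proof of the theorems below.

### 1.6. Main results

For $d\ge4$, the following are Theorems 1.10 and 1.11 of [4].

**Theorem 1.1.** *Let $d\ge2$, and let $P$ be i.i.d., uniformly elliptic and satisfy $(\mathscr P)$. There is exactly one invariant probability measure $Q$ equivalent to $P$. Its density satisfies $E[(dQ/dP)^k]<\infty$ for all $k\in\mathbb N$.*

**Theorem 1.2.** *Under the same assumptions, $f=dQ/dP$ satisfies*
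$$\lim_{n\to\infty}\sum_{x\in\mathbb Z^d}\big|P_\omega(X_n=x)-\mathbb P(X_n=x)f(\sigma_x\omega)\big|=0\qquad P\text{-a.s.}\tag{1.1}$$
*Up to null sets, no other nonnegative $f\in L^1(P)$ satisfies (1.1).*

### 1.7. Remarks about lower dimensions

For $d=2,3$, the existence of $Q$ and (1.1) are due to Peretz [14], who works under condition $(T)$, which is equivalent to $(\mathscr P)$ by [12]. For $d\ge3$ he also proves nearly sharp tail bounds on $dQ/dP$, which we do not recover. Our argument does not distinguish between dimensions. The assumption $d\ge2$ enters in Theorem 2.1 and in Lemmas 3.2 and 4.4.

### 1.8. Structure of the paper and general remarks

Section 2 collects the classical facts that we quote. The proof then has three steps.

1. Section 3 shows that for Lipschitz $\phi$, the fluctuations of $E_\omega[\phi(X_n)]$ are $O(n^{2/5})$ in every $L^q(P)$. Any exponent below $1/2$ would do.
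2. Section 4 replaces the last $s$ steps of the walk by a Gaussian step, and shows that doubling $s$ causes a relative error $O(s^{-\alpha})$. These errors are summable over dyadic $s$. Theorem 1.1 follows in Section 5.
3. Section 6 uses the fact that the entropy of the quenched law relative to the invariant density drops by only $O(\log n)$ in $n$ steps. The ratio of the two is therefore nearly constant on finite boxes, and step 2 identifies the constant. This gives Theorem 1.2.

The main saving is in step 2. At each scale, a walk of $s$ steps is tested only against a Gaussian of its natural width $\sqrt s$, so no mesoscopic or local estimate is needed as input.

Several ideas are borrowed. The martingale which exposes the environment, and its control by intersections of two walks, come from [9, 15, 6]. Counting intersections through repeated attempts to separate the walks appears in [6, 14], with a better exponent than ours. Descending through scales, and deducing moments of the density from its averages over boxes, are ideas of [3, 4]. The random scale in Section 4 is modeled on the minimal scales of quantitative homogenization [1], and the telescoping there is in the spirit of Lindeberg's method. Entropy increments were used to obtain regularity in random media in [2]. The uniqueness in Theorem 1.1 goes back to Kozlov [13].

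The assumptions of Theorem 1.1 are in force throughout. Constants $c,C\in(0,\infty)$ are deterministic and may vary between occurrences. They depend only on $P$ and on any parameters shown as subscripts.

## 2. Notation and other preliminary results

We write $|\cdot|$ for the $\ell^1$ norm and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. For $z\in\mathbb R^d$, let $B(z,r)=\{x\in\mathbb Z^d:|x-z|\le r\}$. As in [4], $x\leftrightarrow n$ means that $|x|+n$ is even, and $n^{-\xi(1)}$ denotes a quantity that decays faster than every power of $n$.

Let $p_n(y,x)=P^y_\omega(X_n=x)$. We identify a function $\mu\geq0$ on $\mathbb Z^d$ with a measure, and write
$$\mu p_n(x)=\sum_y\mu(y)p_n(y,x),\qquad \mu*g(x)=\sum_y\mu(y)g(x-y).$$

After a lattice symmetry we may assume $\langle v,e_1\rangle>0$. Then $(T')$ holds in direction $e_1$ by [17]. We call $\langle x,e_1\rangle$ the *level* of $x$, and let $T_k$ be the hitting time of level $k$. The set of sites visited up to time $t$ is $X[0,t]$.

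### 2.1. Regeneration times

A time $t\ge1$ is a *regeneration time* if $\langle X_s,e_1\rangle<\langle X_t,e_1\rangle\le\langle X_u,e_1\rangle$ whenever $s<t\le u$. List these times as $\tau_1<\tau_2<\cdots$ and put $\tau_0=0$.

**Theorem 2.1** (Sznitman and Zerner [18], Sznitman [16, 17]).

1. *Almost surely there are infinitely many regeneration times. The event that the walk visits no negative level has annealed probability $\beta>0$. Let $\hat{\mathbb P}$ be $\mathbb P$ conditioned on this event.*
2. *Let $k\ge1$. Under $\mathbf P$, the path $X_{\tau_k+\cdot}-X_{\tau_k}$ has law $\hat{\mathbb P}$. It is independent of the $\sigma$-algebra generated by $\tau_1,\dots,\tau_k$, the path up to $\tau_k$, and the environment strictly below the level of $X_{\tau_k}$. Under $\hat{\mathbb P}$, the pairs $(\tau_k-\tau_{k-1},X_{\tau_k}-X_{\tau_{k-1}})$, $k\ge1$, are i.i.d.*
3. *All moments of $\tau_1$ under $\mathbb P$ are finite.*
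4. *Almost surely $X_n/n\to v=\hat{\mathbb E}[X_{\tau_1}]/\hat{\mathbb E}[\tau_1]$. Under $\mathbb P$, the process $n^{-1/2}(X_{\lfloor nt\rfloor}-ntv)$ converges in law to a Brownian motion with the nondegenerate covariance matrix $\Sigma=\operatorname{Cov}_{\hat{\mathbb P}}(X_{\tau_1}-\tau_1v)/\hat{\mathbb E}[\tau_1]$.*

We record three immediate consequences.

**(R1)** Fix $j\in\mathbb Z$ and let $\rho$ be the first regeneration time at a level above $j$. Then $X_{\rho+\cdot}-X_\rho$ has law $\hat{\mathbb P}$, and is independent of the pair formed by the path up to $\rho$ and the environment at levels $\le j$. To see this, apply part 2 on each event $\{\rho=\tau_k\}$.

**(R2)** The path $X_{\tau_1+\cdot}-X_{\tau_1}$ has law $\hat{\mathbb P}$ and stays within distance $2\tau_1$ of $X$. Hence part 4 also holds under $\hat{\mathbb P}$.

**(R3)** Let $R_n=\max_{1\le k\le n+1}(\tau_k-\tau_{k-1})$. Both $\tau_k$ and the level of $X_{\tau_k}$ are at least $k$. So the first regeneration time after a time $t\le n$ is at most $t+R_n$. Likewise, for $0\le k\le n$, the interval $[T_k,T_k+R_n]$ contains $T_{k+1}$ and all visits to level $k$. By parts 2 and 3, every moment of $R_n$ is $O(n)$. Thus, under $\mathbb P$ and under $\hat{\mathbb P}$,
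$$\|R_n\|_q\le C_{q,\epsilon}\,n^\epsilon\qquad(n\geq1,\ q\ge1,\ \epsilon>0).\tag{2.1}$$

### 2.2. Three classical inequalities

Let $q\ge1$ and let $(\mathcal F_i)$ be a filtration. For martingale differences $D_i$ and arbitrary random variables $V_i\ge0$, Burkholder's inequality and the dual form of Doob's inequality state that
$$\Big\|\max_k\Big|\sum_{i\le k}D_i\Big|\,\Big\|_{2q}^2\le C_q\Big\|\sum_iD_i^2\Big\|_q,\qquad \Big\|\sum_iE[V_i\mid\mathcal F_i]\Big\|_q\le C_q\Big\|\sum_iV_i\Big\|_q;\tag{2.2}$$
see [10]. For probability measures $\pi,\pi'$ on a countable set, Pinsker's inequality [11] states that
$$\sum|\pi-\pi'|\le\Big(2\sum\pi\log\frac{\pi}{\pi'}\Big)^{1/2}.\tag{2.3}$$

### 2.3. Gaussian kernels and annealed estimates

For an integer $s\ge1$, let $\Gamma_s$ be the Gaussian density on $\mathbb R^d$ with mean $sv$ and covariance $s\Sigma$. Its lattice version is
$$g_s(x)=2\,\Gamma_s(x)\,\mathbf 1\{x\leftrightarrow s,\ |x|\le s\},\qquad x\in\mathbb Z^d.$$
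The support of $g_s$ is exactly the set of sites that can be reached in $s$ steps.

Every local drift has norm at most $1-2d\eta$, so $|v|<1$. Consequently the truncation is harmless: $\sum_{|x|>s}\Gamma_s(x)\le Ce^{-cs}$. The explicit formula for $\Gamma_s$ and comparison of sums with integrals give, for $e\in\mathcal E_d$,
$$g_s\le Cs^{-d/2},\qquad\Big|\sum_xg_s(x)-1\Big|\le \frac C{\sqrt s},\qquad\sum_x|x-sv|\,g_s(x)\le C\sqrt s,\tag{2.4}$$
$$\sum_x|g_{s+1}(x+e)-g_s(x)|\le\frac C{\sqrt s},\tag{2.5}$$
$$g_s\big(B(sv,\sqrt s)\big)\ge c\quad\text{for all large }s.\tag{2.6}$$

The next lemma is a routine consequence of Theorem 2.1 and is proved in the Appendix.

**Lemma 2.2.** *For $n\ge1$, $q\geq1$ and $\phi\in C^3(\mathbb R^d)$,*

1. $\mathbb E[|X_n-nv|^q]\le C_qn^{q/2}$;
2. $\big|\mathbb E[\phi(X_n)]-\int\phi\,\Gamma_n\big|\le C\big(n^{1/4}\|D\phi\|_\infty+n\|D^3\phi\|_\infty\big)$.

## 3. Concentration on the diffusive scale

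In this section we show that quenched and annealed averages of a Lipschitz function differ by much less than $\sqrt n$.

**Proposition 3.1.** *For every $q\ge1$, $n\ge1$ and Lipschitz function $\phi:\mathbb R^d\to\mathbb R$,*
$$\big\|E_\omega[\phi(X_n)]-\mathbb E[\phi(X_n)]\big\|_q\le C_q\,n^{2/5}\operatorname{Lip}(\phi).$$

We will expose the environment one site at a time. The influence of a site is essentially the quenched probability of visiting it, and the squares of these probabilities add up to the mean number of intersections of two walks. We therefore begin with intersections.

Let $\mathbf P^{x,y}$ be the law, averaged over $\omega$, of two walks $X,X'$ which start at $x,y$ and move independently in the same environment. Primes mark quantities attached to $X'$. For walks starting at level $0$, let $\mathcal H_k$ be generated by the two paths up to $T_k$ and $T_k'$. These paths use only the environment below level $k$, which gives the following *restart property*. Consider an event that concerns the next portions of the two paths and confines those portions to levels $\ge k$. Its conditional probability given $\mathcal H_k$ equals its probability for two walks started afresh from $X_{T_k}$ and $X'_{T'_k}$.

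**Lemma 3.2.** *Let $x,y$ have level $0$. Let $A_n$ be the event that $X[0,T_n]$ and $X'[0,T_n']$ contain no site of negative level and have no common site, apart from the starting point if $x=y$. Then $\mathbf P^{x,y}(A_n)\ge cn^{-3/4}$ for all $n\ge1$.*

**Proof.** For integers $\lambda\ge2$ and $r\ge1$, put $L=\lambda^2r^2$. Let $A(r)$ be the event that $X[0,T_L]$ and $X'[0,T'_L]$ are disjoint, contain no site of negative level, and satisfy $\langle X_{T_L}-X'_{T'_L},e_2\rangle\ge\lambda r$. We claim that $\lambda$ and $r_0$ can be chosen so that
$$\mathbf P^{x,y}(A(r))\ge\lambda^{-3/2}\quad\text{whenever }\langle x-y,e_2\rangle\ge r\ge r_0.\tag{3.1}$$

Disjoint paths use independent parts of the environment. Hence $\mathbf P^{x,y}(A(r))=\mathbb P^x\otimes\mathbb P^y(A(r))$. This is at least $\beta^2$ times the probability that $(x+X,y+X')$ belongs to $A(r)$ when $(X,X')$ has law $\hat{\mathbb P}\otimes\hat{\mathbb P}$. For such a pair put $U_k=\langle X_{T_k}-X'_{T_k'},e_2\rangle$. By (R3), the translated pair belongs to $A(r)$ as soon as
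$$r+\min_{0\le k\le L}U_k>R_L+R_L'\qquad\text{and}\qquad r+U_L>\lambda r.\tag{3.2}$$

The two points defining $U_k$ have the same level. We may therefore replace $e_2$ in that definition by $e_2-\frac{\langle v,e_2\rangle}{\langle v,e_1\rangle}e_1$, which is nonzero and orthogonal to $v$. Since $T_k/k\to1/\langle v,e_1\rangle$, (R2) shows that $U_{\lfloor r^2t\rfloor}/r$ converges in law, as $r\to\infty$, to a centered Brownian motion $b_t$ of positive variance. Also $(R_L+R_L')/r\to0$ in probability by (2.1). The lower limit of the probability of (3.2) is thus at least
$$\operatorname{Prob}\Big(\min_{t\le\lambda^2}b_t>-1,\ b_{\lambda^2}>\lambda-1\Big)=\operatorname{Prob}\big(|b_{\lambda^2}-\lambda|<1\big)\ge\frac c\lambda,$$
by the reflection principle, with $c$ independent of $\lambda$. Choosing $\lambda$ with $\beta^2c/\lambda>\lambda^{-3/2}$, and then $r_0$ large, gives (3.1).

Now let $x,y$ be arbitrary sites of level $0$. By symmetry assume $\langle x-y,e_2\rangle\ge0$. With probability at least $\eta^{r_0+2}$, the walk $X$ begins with $r_0$ steps $e_2$ and one step $e_1$, while $X'$ begins with a step $e_1$. From there, require successively the events $A(r_0),A(\lambda r_0),\dots,A(\lambda^{k-1}r_0)$, each translated to the level where the previous one ends. Together these requirements imply $A_n$ if $\lambda^{2k}\ge n$. By (3.1) and the restart property, their probability is at least $\eta^{r_0+2}\lambda^{-3k/2}$. Take the least such $k\ge1$. ∎

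**Lemma 3.3.** *Let $I_n$ be the number of sites in $X[0,T_n]\cap X'[0,T_n']$. Under $\mathbf P^{0,0}$ we have $\|I_n\|_q\le C_{q,\epsilon}\,n^{3/4+\epsilon}$ for all $n\geq 1$, $q\ge1$ and $\epsilon>0$.*

**Proof.** If the translate of $A_n$ occurs from level $k$, then $I_{k+n}=I_k$. So Lemma 3.2 and the restart property give
$$\mathbf P^{0,0}(I_{k+n}=I_k\mid\mathcal H_k)\ge cn^{-3/4}.$$
Let $N$ count the $k\in\{1,\dots,n\}$ with $I_k>I_{k-1}$. The successive levels of increase are stopping times for $(\mathcal H_k)$. Applying the last bound at each of them yields $\mathbf P^{0,0}(N\ge j)\le(1-cn^{-3/4})^j$, and therefore $\|N\|_q\le C_qn^{3/4}$.

For $k\le n$, (R3) gives
$$I_k-I_{k-1}\le(T_k-T_{k-1})+(T'_k-T'_{k-1})\le R_n+R_n'.$$
Thus $I_n\le1+N(R_n+R_n')$, and we conclude by (2.1) and Hölder's inequality. ∎

**Proof of Proposition 3.1.** Assume $\operatorname{Lip}(\phi)=1$. The variable $F=E_\omega[\phi(X_n)]$ depends only on the environment in $B(0,n)$. Enumerate this ball as $z_1,z_2,\dots$ in order of nondecreasing level, and let $\mathcal F_i$ be generated by the environment at $z_1,\dots,z_i$. Then $F-E[F]=\sum_iD_i$, where $D_i=E[F\mid\mathcal F_i]-E[F\mid\mathcal F_{i-1}]$.

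Fix $i$. Let $\theta$ be the hitting time of $z_i$, and let $\rho$ be the first regeneration time at a level above that of $z_i$. If $\theta<\infty$, then $\rho$ is the first regeneration time after $\theta$. In particular, $\theta$ is determined by the path up to $\rho$. We cut out the part of the path between these two times, and set
$$\tilde X=\begin{cases}z_i+X_{\rho+n-\theta}-X_\rho,&\theta\le n,\\ X_n,&\theta>n.\end{cases}$$
On $\{\theta\le n\}$ we have $|\tilde X-X_n|\le2(\rho-\theta)\le2R_n$. Hence $W_i=F-E_\omega[\phi(\tilde X)]$ satisfies
$$|W_i|\le2E_\omega\big[R_n\mathbf 1\{z_i\in X[0,n]\}\big].\tag{3.3}$$

None of $z_1,\dots,z_i$ lies above the level of $z_i$, so (R1) gives
$$\mathbf E[\phi(\tilde X)\mid\mathcal F_i]=E\Big[E_\omega[\phi(X_n)\mathbf 1\{\theta>n\}]+\sum_{t=0}^nP_\omega(\theta=t)\,\hat{\mathbb E}[\phi(z_i+X_{n-t})]\ \Big|\ \mathcal F_i\Big].$$
The quenched quantities on the right involve only the walk stopped at $z_i$, so they do not depend on $\omega(z_i,\cdot)$. Since $P$ is a product measure, the right side is $\mathcal F_{i-1}$-measurable. It follows that
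$$D_i=E[W_i\mid\mathcal F_i]-E[W_i\mid\mathcal F_{i-1}],\qquad D_i^2\le2E[W_i^2\mid\mathcal F_i]+2E[W_i^2\mid\mathcal F_{i-1}].$$

By (3.3) and $T_n\ge n$, we have $\sum_iW_i^2\le4\,(E_\omega\otimes E_\omega)[R_nR_n'I_n]$. Both parts of (2.2), followed by the inequalities of Jensen and Hölder, now give
$$\|F-E[F]\|_{2q}^2\le C_q\Big\|\sum_iW_i^2\Big\|_q\le C_q\|R_n\|_{3q}^2\|I_n\|_{3q}\le C_qn^{4/5},$$
where the last step uses (2.1) and Lemma 3.3. ∎

## 4. From the diffusive scale to finite scales

In this section we show that the Gaussian approximation remains valid down to a random scale which does not depend on the running time of the walk.

**Proposition 4.1.** *Let $\alpha=\frac1{20(d+1)}$. There is a random positive integer $S$, with moments of all orders, for which the following holds almost surely. Write $S_x=S(\sigma_x\omega)$. For every bounded $\mu:\mathbb Z^d\to[0,\infty)$, every $x\in\mathbb Z^d$ and all integers $n\ge s\ge S_x$,*
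$$\big|(\mu p_{n-s})*g_s(x)-\mu*g_n(x)\big|\le Cs^{-\alpha}\sup(\mu*g_n),\tag{4.1}$$
$$\mu p_n(x)\le CS_x^d\,\sup(\mu*g_n).\tag{4.2}$$

The function $(\mu p_{n-s})*g_s$ describes $n-s$ quenched steps followed by a Gaussian step of duration $s$. We will compare the durations $s$ and $2s$ and sum over dyadic scales. For integers $s\le t\le2s$, the error in one comparison is governed by the kernel
$$\Delta_{s,t}(y,x)=E^y_\omega[g_s(x-X_{t-s})]-g_t(x-y),$$
which vanishes unless $|x-y|\le t$ and $x-y\leftrightarrow t$.

Put $r=r(s)=s^{1/2+\alpha}$. Let $G_s$ be the event that
$$|\Delta_{s,t}(y,x)|\le s^{-\alpha}\Big(r^{-d}\,\mathbf 1\{y\in B(x-tv,r)\}+t^{-d}\,\mathbf 1\{y\in B(x,t)\}\Big)\tag{4.3}$$
for all $s\le t\le2s$, $x\in B(0,6s)$ and $y\in\mathbb Z^d$. This event depends only on the environment in $B(0,9s)$.

**Lemma 4.2.** $P(G_s^c)=s^{-\xi(1)}$.

**Proof.** Only polynomially many triples $(t,x,y)$ give a nonzero kernel. It is therefore enough to bound, uniformly, the probability that (4.3) fails for one of them. By translation invariance take $y=0$, $|x|\le t$, $x\leftrightarrow t$ and $m=t-s\in[1,s]$. Write $\Delta=\Delta_{s,t}(0,x)$.

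Let $\phi=2\Gamma_s(x-\cdot)$. Then $\int\phi\,\Gamma_m=2\Gamma_t(x)=g_t(x)$ and $\|D^k\phi\|_\infty\le C_ks^{-(d+k)/2}$. Since $x-X_m\leftrightarrow s$, we also have $|g_s(x-X_m)-\phi(X_m)|\le Ce^{-cs}$. Proposition 3.1 and Lemma 2.2(2) give
$$\|\Delta\|_q\le C_qs^{-d/2-1/10}\quad\text{for every }q.$$
As $s^{-\alpha}r^{-d}=s^{-d/2-1/20}$, Markov's inequality settles the case $|x-tv|\le r$.

If $|x-tv|>r$, then either $|X_m-mv|>r/2$ or $|x-X_m-sv|>r/2$. By Lemma 2.2(1) and Gaussian decay,
$$E|\Delta|\le g_t(x)+C\,\mathbb P(|X_m-mv|>r/2)+\sup_{|z-sv|>r/2}g_s(z)=s^{-\xi(1)}.$$
Markov's inequality settles this case too. ∎

Fix $s_0$ such that (2.6) holds and $r(s)\ge\sqrt{2s}$ for all $s\ge s_0$. Define
$$S=\min\{s\ge s_0:\ G_{s'}\text{ occurs for every }s'\ge s\}.$$
By Lemma 4.2, $S$ has moments of all orders. The rest of the proof of Proposition 4.1 is deterministic.

**Proof of Proposition 4.1.** Let $\nu$ be a measure on $\mathbb Z^d$, and let $t\ge s_0$, $z\in\mathbb R^d$ and $\varrho\ge\sqrt t$. By (2.6), the measure $\nu*g_t$ gives mass at least $c\,\nu(B(z,\varrho))$ to $B(z+tv,2\varrho)$. Hence
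$$\nu(B(z,\varrho))\le C\varrho^d\max_{B(z+tv,2\varrho)}\nu*g_t.\tag{4.4}$$

By translation, it suffices to prove (4.1) and (4.2) at the origin. Put
$$u_s=(\mu p_{n-s})*g_s,\qquad M_s=\max_{B(0,6s)}u_s,\qquad M=\sup u_n=\sup(\mu*g_n).$$
For $S\le s\le t\le\min(2s,n)$, the Markov property gives
$$u_s(x)-u_t(x)=\sum_y\mu p_{n-t}(y)\,\Delta_{s,t}(y,x).$$
For $x\in B(0,6s)$, insert (4.3) and apply (4.4), with $\nu=\mu p_{n-t}$, to each of the two balls. The resulting balls $B(x,2r)$ and $B(x+tv,2t)$ lie in $B(0,12s)$. Therefore
$$\max_{B(0,6s)}|u_s-u_t|\le Cs^{-\alpha}\max_{B(0,12s)}u_t.\tag{4.5}$$

The maximum on the right equals $M_t$ if $t=2s$, and is at most $M$ if $t=n$. Apply (4.5) along the chain $s,2s,\dots,2^ks,n$, where $2^ks\le n<2^{k+1}s$. This gives
$$M_s\le M\prod_{j\ge0}\big(1+C(2^js)^{-\alpha}\big)\le CM\qquad(S\le s\le n).$$
Summing (4.5) along the same chain now gives $|u_s(0)-u_n(0)|\le Cs^{-\alpha}M$, which is (4.1).

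Finally, a walk that is at the origin at time $n$ was in $B(0,S)$ at time $n-S$. So by (4.4),
$$\mu p_n(0)\le(\mu p_{n-S})(B(0,S))\le CS^dM_S\le CS^dM.\qquad∎$$

**Corollary 4.3.** *Almost surely, for all $n\ge1$ and $x\in\mathbb Z^d$,*
$$\sum_yp_n(y,x)\le CS_x^d\qquad\text{and}\qquad p_n(0,x)\le Cn^{-d/2}S_x^d.$$

**Proof.** For $n\ge S_x$, use (4.2) and (2.4) with $\mu\equiv1$ and with $\mu=\delta_0$. For $n<S_x$, the left sides are at most $Cn^d$ and $1$, respectively. ∎

We will also average powers of $S_x$ over windows that move with the walk. The ergodic theorem does not cover such averages, but the locality of the events $G_s$ does.

**Lemma 4.4.** *There is a constant $C_1$ with the following property. Let $a_n:\mathbb Z^d\to[0,\infty)$ be deterministic and finitely supported, with $\max_xa_n(x)=O(n^{-d/2})$ and $\sum_xa_n(x)=O(1)$. Then, almost surely,*
$$\limsup_{n\to\infty}\sum_xa_n(x)S_x^{d+1}\le C_1\limsup_{n\to\infty}\sum_xa_n(x).$$

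**Proof.** If $S>s_0$, then $G_{S-1}$ fails. Hence
$$S^{d+1}\le V:=s_0^{d+1}+\sum_{s\ge s_0}(s+1)^{d+1}\mathbf 1_{G_s^c},$$
and $C_1:=E[V]$ is finite by Lemma 4.2.

Let $\chi_s=\mathbf 1_{G_s^c}-P(G_s^c)$. The variables $\chi_s\circ\sigma_x$ are independent as $x$ ranges over one coset of $19s\,\mathbb Z^d$. Burkholder's inequality on each coset gives
$$\Big\|\sum_xa_n(x)\,\chi_s\circ\sigma_x\Big\|_4\le Cs^d\|\chi_s\|_4\Big(\sum_xa_n(x)^2\Big)^{1/2}.$$
Since $\|\chi_s\|_4=s^{-\xi(1)}$, we may multiply by $(s+1)^{d+1}$ and sum over $s$ to obtain
$$\Big\|\sum_xa_n(x)(V\circ\sigma_x-C_1)\Big\|_4=O(n^{-d/4}).$$
The fourth powers are summable in $n$ because $d\ge2$. So the sum inside the norm tends to $0$ almost surely. ∎

## 5. Proof of Theorem 1.1

Corollary 4.3 bounds the densities of the environment viewed from the particle uniformly in time, so it remains only to take a limit.

### 5.1. Existence and properties of the density

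By translation invariance of $P$, the adjoint of $\mathfrak R$ is
$$\mathfrak R^*F(\omega)=\sum_{e\in\mathcal E_d}\omega(-e,e)F(\sigma_{-e}\omega).$$
This operator preserves order and expectations, and is bounded on $L^2(P)$. A probability measure $F\,dP$ is invariant exactly when $\mathfrak R^*F=F$.

**Lemma 5.1.** *There is a function $f$ with $E[f]=1$ and $\mathfrak R^*f=f$ such that, almost surely,*
$$0\le f\le CS^d,\qquad\Big|\sum_yf(\sigma_y\omega)g_s(-y)-1\Big|\le Cs^{-\alpha}\quad\text{for all }s\ge S.\tag{5.1}$$

**Proof.** Let $f_k=(\mathfrak R^*)^k1=\sum_yp_k(y,0)$. Then $E[f_k]=1$, and each $f_k$ satisfies (5.1) with constants independent of $k$. The first bound is Corollary 4.3. The second follows from (4.1) with $\mu\equiv1$ and $n=k+s$, together with (2.4).

The functions of mean one that satisfy (5.1) form a bounded, closed, convex subset of $L^2(P)$. The averages $\bar f_n=\frac1n\sum_{k<n}f_k$ therefore have a weak subsequential limit $f$ in this set. Since $\mathfrak R^*\bar f_n-\bar f_n=(f_n-1)/n\to0$ in $L^2(P)$, we get $\mathfrak R^*f=f$. ∎

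Thus $Q=f\,dP$ is invariant, and $f\le CS^d$ has moments of all orders.

### 5.2. Equivalence and uniqueness

Suppose $F\ge0$ and $\mathfrak R^*F=F$. Then $F\ge\eta\,F\circ\sigma_e$ for every $e\in\mathcal E_d$, so $\{F=0\}$ is shift invariant up to a null set. By ergodicity, either $F=0$ almost surely or $F>0$ almost surely. In particular $f>0$, so $Q$ is equivalent to $P$.

Let $f'$ be another invariant probability density, and put $F=(f-f')^+$. Then $F\le\mathfrak R^*F$, and equality holds because the two sides have the same mean. Since $E[f-f']=0$, the function $F$ cannot be almost surely positive. Hence $F=0$, which forces $f=f'$. This proves Theorem 1.1. ∎

## 6. Proof of Theorem 1.2

### 6.1. Uniqueness

Suppose $f$ and $f'$ both satisfy (1.1), and let $F=\min(|f-f'|,1)$. The random variables $\sum_x\mathbb P(X_n=x)F(\sigma_x\omega)$ are bounded by $1$, have mean $E[F]$, and tend to $0$ almost surely. Hence $E[F]=0$.

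### 6.2. Existence

Let $f$ be as in Lemma 5.1, and write
$$\psi(x)=f(\sigma_x\omega),\qquad\mu_n=p_n(0,\cdot),\qquad h_n=\mu_n/\psi.$$
Almost surely, $\psi>0$ and $\psi p_s=\psi$ for every $s$. Since $f$ has all moments, the Borel–Cantelli lemma gives
$$\max_{|x|\le n+2}\psi(x)\le n^{1/8}\quad\text{for all large }n,\text{ almost surely.}\tag{6.1}$$
We first prove the theorem with $g_n$ in place of the annealed law.

**Proposition 6.1.** *Almost surely, $\varepsilon_n:=\sum_x|\mu_n(x)-g_n(x)\psi(x)|\to0$.*

We already know that Gaussian averages of $\mu_{n-s}$ and of $\psi$ are close to $g_n$ and to $1$, respectively. It remains to show that $h_n$ is close to the ratio of these averages. This is controlled by the entropy
$$H_n=\sum_x\mu_n(x)\log h_n(x),$$
with the convention $0\log0=0$.

**Lemma 6.2.** *Almost surely, $H_n$ is nonincreasing, $H_0-H_n=O(\log n)$, and for $1\le s\le n$,*
$$\sum_x\big|\mu_{n-s}*g_s(x)-h_n(x)\,(\psi*g_s)(x)\big|\le C\eta^{-s}\sqrt{H_{n-s}-H_n}.\tag{6.2}$$

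**Proof.** By Jensen's inequality and (6.1), $-H_n\le\log\psi(B(0,n))=O(\log n)$.

Because $\psi p_s=\psi$, both
$$\pi(y,x)=\psi(y)p_s(y,x)h_{n-s}(y)\qquad\text{and}\qquad\pi'(y,x)=\psi(y)p_s(y,x)h_n(x)$$
are probability measures on $\mathbb Z^d\times\mathbb Z^d$. The marginals of $\pi$ are $\mu_{n-s}$ and $\mu_n$, so $\sum\pi\log(\pi/\pi')=H_{n-s}-H_n$. This difference is therefore nonnegative, and (2.3) gives
$$\sum_{x,y}\psi(y)p_s(y,x)\,|h_{n-s}(y)-h_n(x)|\le\sqrt{2(H_{n-s}-H_n)}.$$
If $g_s(x-y)>0$, then $x$ can be reached from $y$ in $s$ steps, so $p_s(y,x)\ge\eta^s$. Thus $g_s(x-y)\le C\eta^{-s}p_s(y,x)$. This proves (6.2), since the expression inside its absolute value equals $\sum_y\psi(y)g_s(x-y)(h_{n-s}(y)-h_n(x))$. ∎

**Lemma 6.3.** *For every $\delta>0$ there are $s\in\mathbb N$ and $A<\infty$ such that, almost surely,*
$$\varepsilon_n\le\delta+A\sqrt{H_{n-s}-H_n}\quad\text{for all large }n.$$

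**Proof.** For $n\ge s$, put $u=\mu_{n-s}*g_s$ and $w=\psi*g_s$. We claim that for every $x$,
$$|\mu_n(x)-g_n(x)\psi(x)|\le Cs^d\,|u(x)-h_n(x)w(x)|+Cs^{-\alpha}n^{-d/2}S_x^{d+1}.\tag{6.3}$$
Recall that $\psi(x)\le CS_x^d$ and $\mu_n(x)\le Cn^{-d/2}S_x^d$. If $S_x>s$, the left side of (6.3) is at most $Cn^{-d/2}S_x^d$, which is bounded by the last term. If $S_x\le s$, use the identity
$$\mu_n-g_n\psi=\psi\,(h_nw-u)+\mu_n\,(1-w)+\psi\,(u-g_n).$$
Here $|1-w(x)|\le Cs^{-\alpha}$ by (5.1), and $|u(x)-g_n(x)|\le Cs^{-\alpha}n^{-d/2}$ by (4.1) with $\mu=\delta_0$. This proves (6.3).

Fix $K\ge1$ and sum (6.3) over $\Lambda_n=B(nv,K\sqrt n)$. Apply (6.2) to the first term, and Lemma 4.4 with $a_n=n^{-d/2}\mathbf 1_{\Lambda_n}$ to the second. Almost surely, for large $n$,
$$\sum_{x\in\Lambda_n}|\mu_n(x)-g_n(x)\psi(x)|\le Cs^d\eta^{-s}\sqrt{H_{n-s}-H_n}+CK^ds^{-\alpha}.$$

Outside $\Lambda_n$ we bound the two measures separately. Proposition 3.1 with $\phi=|\cdot-nv|$, Lemma 2.2(1) and the Borel–Cantelli lemma give $E_\omega|X_n-nv|\le C\sqrt n$ for large $n$. Hence $\mu_n(\Lambda_n^c)\le C/K$. By (2.4) and Lemma 4.4 with $a_n=g_n\mathbf 1_{\Lambda_n^c}$, we also have $\sum_{x\notin\Lambda_n}g_n(x)\psi(x)\le C/K$ for large $n$.

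The constants $C$ do not depend on $K$ or $s$. Choose first $K$ and then $s$ so that $C/K+CK^ds^{-\alpha}\le\delta$. ∎

**Proof of Proposition 6.1.** Lemma 6.3 is useful at times when the entropy drops little. To reach all times, we show that $\varepsilon_k$ can increase only slowly. Since $\psi p_1=\psi$,
$$\mu_{k+1}(x)-g_{k+1}(x)\psi(x)=\sum_y\big(\mu_k(y)-g_k(y)\psi(y)\big)p_1(y,x)+\sum_y\psi(y)p_1(y,x)\big(g_k(y)-g_{k+1}(x)\big).$$
Only $|y|\le k+2$ contribute to the last sum. Taking absolute values, summing over $x$, and using (2.5) and (6.1), we get
$$\varepsilon_{k+1}\le\varepsilon_k+Ck^{-3/8}\quad\text{for all large }k.\tag{6.4}$$

Fix $\delta>0$, take $s$ and $A$ from Lemma 6.3, and let $\ell=\lfloor n^{1/4}\rfloor$. For large $n$, consider the $\ell$ numbers $H_{m-s}-H_m$ with $m=n,n-s,\dots,n-(\ell-1)s$. Their sum is at most $H_0-H_n$, so one of them is at most $(H_0-H_n)/\ell$. Apply Lemma 6.3 at that time $m$, and (6.4) between $m$ and $n$. For large $n$ this gives
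$$\varepsilon_n\le\delta+A\sqrt{(H_0-H_n)/\ell}+Cs\,\ell\,n^{-3/8}.$$
By Lemma 6.2, the right side tends to $\delta$. Let $\delta\downarrow0$ along a sequence. ∎

**Proof of Theorem 1.2.** It remains to replace $g_n$ by the annealed law. Put $a_n(x)=|\mathbb P(X_n=x)-g_n(x)|$.

The variables $\varepsilon_n\le1+\sum_xg_n(x)\psi(x)$ are bounded in $L^2(P)$, so Proposition 6.1 implies $E[\varepsilon_n]\to0$. Since $E[\psi(x)]=1$,
$$\sum_xa_n(x)=\sum_x\big|E[\mu_n(x)-g_n(x)\psi(x)]\big|\le E[\varepsilon_n]\to0.$$
Taking expectations in Corollary 4.3 and using (2.4) gives $a_n\le Cn^{-d/2}$. Hence Lemma 4.4 applies, and almost surely
$$\sum_x\big|\mu_n(x)-\mathbb P(X_n=x)\psi(x)\big|\le\varepsilon_n+C\sum_xa_n(x)S_x^d\longrightarrow0.\qquad∎$$

## Appendix: Proof of Lemma 2.2

By (R2) and Theorem 2.1(3), it suffices to prove both estimates under $\hat{\mathbb P}$. Let $\bar\tau=\hat{\mathbb E}[\tau_1]$. The process $Z_k=X_{\tau_k}-\tau_kv$ is a random walk whose steps are centered, have covariance $\bar\tau\Sigma$, and have moments of all orders.

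The index $N=\min\{k:\tau_k\ge n\}$ is a stopping time for the i.i.d. pairs of Theorem 2.1(2). It satisfies $N\le n$ and $0\le\tau_N-n\le R_n$, so
$$|X_n-nv-Z_N|\le2R_n.\tag{A.1}$$
Burkholder's inequality gives $\|\max_{k\le n}|Z_k|\|_q\le C_q\sqrt n$. Together with (A.1) and (2.1), this proves part 1.

For part 2, let $m=\lfloor n/\bar\tau\rfloor$. Then
$$\bar\tau|N-m|\le|\tau_N-N\bar\tau|+R_n+\bar\tau.$$
Wald's second identity gives $\hat{\mathbb E}[(\tau_N-N\bar\tau)^2]\le Cn$, and hence $\hat{\mathbb E}|N-m|\le C\sqrt n$. By orthogonality of the steps of $Z$ between the stopping times $\min(N,m)$ and $\max(N,m)$,
$$\hat{\mathbb E}\big[|Z_N-Z_m|^2\big]\le C\,\hat{\mathbb E}|N-m|\le C\sqrt n.$$
With (A.1), this yields
$$\big|\hat{\mathbb E}[\phi(X_n)]-\hat{\mathbb E}[\phi(nv+Z_m)]\big|\le Cn^{1/4}\|D\phi\|_\infty.$$

Now replace the $m$ steps of $Z_m$, one at a time, by independent centered Gaussian vectors of covariance $\bar\tau\Sigma$. The first two moments agree, so by Taylor's formula each replacement changes the expectation by at most $C\|D^3\phi\|_\infty$. Finally, add an independent centered Gaussian vector of covariance $(n-m\bar\tau)\Sigma$, at a cost of at most $C\|D\phi\|_\infty$. The resulting expectation is $\int\phi\,\Gamma_n$. ∎
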